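\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main results}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ab}{\overline{\alpha}}
\newcommand{\ui}{\underline{i}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\coil}{\mathbf{S}^{\mathrm{BLM}}}
\newcommand{\laurel}{\overline{\mathbf{S}}{}^{\mathrm{BLM}}}
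\newcommand{\SDJ}{\mathbf{S}^{\mathrm{DJ}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[Schur duality via leading terms]{Schur duality for polynomial quantum wreath products via leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lai and Minets on Schur algebras of polynomial quantum wreath products.
The convolution realization, the double centralizer properties and the bases are all obtained by reading off leading terms in a skew group algebra.
The same argument yields a basis of the coil Schur algebra with no invertibility hypothesis, and determines exactly when this algebra satisfies Schur duality.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
There are two classical routes from the Hecke algebra of the symmetric group to the $q$-Schur algebra.
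One takes endomorphisms of a sum of permutation modules~\cite{DJ89}, and the other uses convolution on partial flag varieties~\cite{BLM,Pou}.
Lai and Minets~\cite{LM} developed both routes for quantum wreath products~\cite{LNX} of polynomial type.
This class contains the affine Hecke algebra of $\mathrm{GL}_d$, its degenerate and nil versions, and the affine Yokonuma algebras.
They defined three Schur algebras, called coil, laurel and wreath, proved Schur duality for them, and found bases.

Their proof rests on four separate computations.
The PBW basis is obtained by testing nine conditions from~\cite{LNX}, see~\cite[\S3.2]{LM}.
A merge followed by a split is shown to lie in the quantum wreath product by a nested induction with Demazure operators~\cite[App.~A]{LM}.
That splits, merges and polynomials generate the centralizer is deduced from an exact expansion in thick crossings~\cite[\S6]{LM}.
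The action on tensor space is verified relation by relation~\cite[App.~B]{LM}.

Minets~\cite{Min} has since shortened the first step, by recasting the criterion of~\cite{LNX} in terms of Yang--Baxter equations.
Buciumas and Lai~\cite{BL} transferred the arguments for the tensor space and the basis to skew polynomial rings.
We know of no other proof of the last three steps in this generality.
For related bases in particular cases and in web categories, see~\cite{MS,SoW,DKM}.

\subsection{An overview}
We prove the main theorem of~\cite{LM} under its original hypotheses, using no result of that paper.
Write $W=\mathfrak{S}_d$ and $\cT=B^{\otimes d}$; the other notation is introduced in the sections indicated.

\begin{main}
Let $\bH=B\wr\mathcal{H}(d)$ be a quantum wreath product of polynomial type which satisfies \textup{(C1)--(C3)} of \S\ref{ss:pqwp}.
\begin{enumerate}[(A)]
\item {[Theorem~\ref{thm:embed}]}
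The algebra $\bH$ embeds into the convolution algebra of $W\times W$ with twist
\[
e(w)=w\Big(\prod\nolimits_{i<j}\big(\beta_{ji}(x_i-x_j)-\alpha_{ji}(x_i-x_j)^2\big)\Big),
\]
in such a way that $H_i\mapsto \xi_{1,\,\beta_i/(x_i-x_{i+1})}+\xi_{s_i,\,\alpha_i+\beta_i/(x_i-x_{i+1})}$.
\item {[Theorems~\ref{thm:laurel}, \ref{thm:coil}]}
The laurel Schur algebra $\laurel$ and $\bH$ are each other's centralizers on $\bC=\bigoplus_\lambda M_\lambda\bH$.
The same holds for the coil Schur algebra $\coil$ if the elements $m_\lambda$ of~\eqref{eq:m} are invertible.
\item {[Proposition~\ref{prop:tensor}, Theorem~\ref{thm:wreath}]}
The tensor space $V_n^{\otimes d}$ is an $\bH$-module isomorphic to $\bigoplus_{\lambda\in\Lambda_{n,d}}M^\lambda$.
For $n\geq d$, the wreath Schur algebra $\SDJ=\End_\bH(V_n^{\otimes d})$ has centralizer $\bH$ and is Morita equivalent to $\laurel$.
\item {[Theorems~\ref{thm:basis}, \ref{thm:laurel}, \ref{thm:coil}, \ref{thm:wreath}]}
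All three Schur algebras have bases consisting of the maps $\theta_{A,P}$ of~\eqref{eq:theta}, indexed by matrices $A$ over $\mathbb{Z}_{\geq0}$ with entry sum $d$ and by partially symmetric polynomials $P\in\cT$.
\end{enumerate}
\end{main}

The proof takes place in the skew group algebra of $W$ over a localization of $\cT$, filtered by length.
There, the value of a homomorphism $M^\mu\to M^\lambda$ on the generator is, up to a unit, invariant under two Young subgroups.
So its leading terms sit at longest elements of double cosets, and their coefficients are partially symmetric.
It follows that \emph{any} family of homomorphisms realizing all such leading terms is a basis (Theorem~\ref{thm:basis}).
The maps $\theta_{A,P}$ form one such family, which gives~(D).
Products of splits, merges and polynomials form another, which gives~(B) without any relation between thick crossings.

Of the four computations above, only a half-page check of the braid relation remains.
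The PBW basis comes for free with the embedding, the formula for a merge followed by a split is a comparison of one coefficient, and the action on tensor space is read off from the right ideals $M^\lambda\subseteq\bH$.

The objects studied here are those of~\cite{LM}, and the tools have well-known sources.
Passing to a skew group algebra is standard for affine Hecke algebras~\cite{Lus}.
The proof of Proposition~\ref{prop:sym}(b) adapts the classical proof of Macdonald's symmetrizer formula~\cite[\S5.5]{Mac}.
Theorem~\ref{thm:basis} extends the double coset argument of Dipper and James~\cite{DJ86}; for affine Hecke algebras, the basis and the generators are due to Miemietz and Stroppel~\cite{MS}.
Replacing a crossing by a merge and a split, up to lower terms, is the method used for quiver and curve Schur algebras in~\cite{SW,Prz,MM}.
The Yang--Baxter form of the braid relation in Appendix~\ref{app} appears in~\cite{Min}.

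\subsection{An application}
Theorem~\ref{thm:coil} is sharper than its counterpart in~\cite{LM}.
It shows that Schur duality holds for the coil algebra if and only if each merge $M_\lambda$ takes the value $1$ on some polynomial.
This includes the nil-Hecke algebra, for which the elements $m_\lambda$ with $\lambda\neq(1^d)$ vanish.
We do not address the conjecture in~\cite[\S6.4]{LM} on removing~(C2).

\subsection{Organization}
Section~\ref{sec:pre} collects the definitions and rewrites convolutions as operators.
In Section~\ref{sec:embed} we embed $\bH$ and compute its symmetrizers.
Section~\ref{sec:hom} contains the leading term argument.
We apply it to the laurel and coil algebras in Section~\ref{sec:BLM}, and to the wreath algebra in Section~\ref{sec:DJ}.
The braid relation is checked in Appendix~\ref{app}.

\section{Prerequisites}\label{sec:pre}

\subsection{Double cosets}
Fix a field $\kk$ and $d\geq2$.
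Let $s_i$ be the simple transpositions of $W=\mathfrak{S}_d$, and $\ell$ the length.
Put $N(w)=\{(i,j): i<j,\ w^{-1}(i)>w^{-1}(j)\}$.
A product $uw$ is \emph{reduced} if $\ell(uw)=\ell(u)+\ell(w)$, and in this case $N(uw)=N(u)\sqcup uN(w)$.

Let $\Lambda$ be the set of compositions of $d$ with positive parts, and $\omega=(1^d)$.
Let $\Lambda_{n,d}$ be the set of compositions of $d$ into $n$ non-negative parts.
A composition $\lambda$ cuts $\{1,\dots,d\}$ into consecutive blocks $I^\lambda_1,I^\lambda_2,\dots$.
Its Young subgroup $W_\lambda$ has a longest element $w_\lambda$, and $L_\lambda=N(w_\lambda)$ is the set of pairs $i<j$ lying in a common block.
The shortest representatives of $W_\lambda\backslash W$ form the set ${}^\lambda W=\{g: N(g)\cap L_\lambda=\emptyset\}$.
We write $\nu\vDash\lambda$ if $\nu$ refines $\lambda$.
In that case $L_\lambda\setminus L_\nu$ is $W_\nu$-stable, and ${}^\nu W_\lambda={}^\nu W\cap W_\lambda$ has the unique longest element $w_\nu w_\lambda$, with $N(w_\nu w_\lambda)=L_\lambda\setminus L_\nu$.

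Let $\Theta_{\lambda\mu}$ be the set of matrices over $\mathbb{Z}_{\geq 0}$ with row sums $\lambda$ and column sums $\mu$.
It parametrizes $W_\lambda\backslash W/W_\mu$, the double coset of $g$ having matrix $(\#(I_i^\lambda\cap gI_j^\mu))_{i,j}$.
Given $A\in\Theta_{\lambda\mu}$, we always denote by $g$ the shortest element of its double coset.
We denote by $\nu=\nu(A)\vDash\lambda$ and $\delta=\delta(A)\vDash\mu$ the lists of nonzero entries of $A$, read along rows and along columns respectively.
The following is standard, see~\cite[\S1]{DJ86} or~\cite[Ch.~4]{DDPW}.

\begin{lem}\label{lem:cosets}
Let $A\in\Theta_{\lambda\mu}$.
\begin{enumerate}[(a)]
\item The permutation $g$ maps each block of $\delta$ increasingly onto a block of $\nu$, and $W_\lambda\cap gW_\mu g^{-1}=W_\nu$.
\item Every element of $W_\lambda gW_\mu$ is uniquely a product $ugv$ with $u\in W_\lambda$, $v\in{}^\delta W_\mu$, and this product is reduced.
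In particular, $w_A=w_\lambda\, g\,(w_\delta w_\mu)$ is the unique longest element of the double coset.
\end{enumerate}
\end{lem}

\subsection{Quantum wreath products of polynomial type}\label{ss:pqwp}
Let $F$ be a finite-dimensional unital $\kk$-algebra, and let $B$ be $F[x]$ or $F[x^{\pm1}]$.
The group $W$ acts by permuting tensor slots on
\[
\cT=B^{\otimes d}\ \subset\ \cR=F^{\otimes d}\otimes\kk(x_1,\dots,x_d).
\]
Let $\sigma$ be the flip of $B\otimes B$.
For $Z\in B\otimes B$ and $i\neq j$, define $Z_{ij}\in\cT$ by placing the first factor in slot $i$ and the second in slot $j$.
For any family $(Z_{ij})$ of central elements we abbreviate $Z_i=Z_{i,i+1}$ and $Z_E=\prod_{(i,j)\in E}Z_{ij}$.

Fix $\sigma$-invariant elements $R,\Delta^{00},\Delta^{01},\Delta^{10},\Delta^{11}\in F\otimes F$.
Assume that $R$ is central, that $f\Delta^{ab}=\Delta^{ab}\sigma(f)$ for all $f\in F\otimes F$, and that
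\begin{equation}\label{eq:det}
\Delta^{00}_{12}\Delta^{11}_{23}=\Delta^{01}_{12}\Delta^{10}_{23}\quad\text{in }F^{\otimes3}.
\end{equation}
Put $\beta=\sum_{a,b}\Delta^{ab}x_1^ax_2^b$ and $S=\Delta^{10}-\Delta^{01}$.
As in~\cite[\S5.1]{LM}, we impose three conditions throughout:
\begin{enumerate}[(C1)]
\item there is $\alpha\in F\otimes F$ with $\alpha\ab=R$, where $\ab=\sigma(\alpha)+S$;
\item the elements $\alpha$ and $\beta$ are central;
\item the element $\alpha(x_1-x_2)+\beta$ is not a zero divisor.
\end{enumerate}

\begin{defn}[{\cite[\S3.2]{LM}}]
The algebra $\bH=B\wr\mathcal{H}(d)$ is generated by $\cT$ and $H_1,\dots,H_{d-1}$, subject to the braid relations of type $A$ and to
\[
H_i^2=S_iH_i+R_i,\qquad H_ib=s_i(b)H_i+\rho_i(b),\qquad\text{where }\rho_i(b)=\frac{\beta_ib-s_i(b)\beta_i}{x_i-x_{i+1}},\quad b\in\cT.
\]
\end{defn}

Reduced words define elements $H_w$ for $w\in W$.
Consider the central elements of $\cR$
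\[
r_{ij}=\frac{\beta_{ij}}{x_i-x_j},\qquad c_{ij}=\alpha_{ij}+r_{ij},\qquad c_\lambda=c_{L_\lambda}.
\]
Each $c_{ij}$ is a unit, by (C3) and because $F$ is finite-dimensional.
Since the $\Delta^{ab}$ are central, we have
\begin{equation}\label{eq:tele}
\Delta^{ab}_{ij}\,f=\Delta^{ab}_{ij}\cdot(i\,j)(f)\qquad(f\in F^{\otimes d}).
\end{equation}
Thus $\rho_i(b)=r_i(b-s_i(b))$ lies in $\cT$ and vanishes for $b\in F^{\otimes d}$, whence
\begin{equation}\label{eq:Hf}
H_wf=w(f)H_w\qquad(f\in F^{\otimes d}).
\end{equation}
From $\beta-\sigma(\beta)=S(x_1-x_2)$ we get the first two of the identities
\begin{equation}\label{eq:rc}
r_{ij}+r_{ji}=S_{ij},\qquad c_{ji}=\ab_{ij}-r_{ij},\qquad c_{ij}c_{ji}=R_{ij}+r_{ij}r_{ji}.
\end{equation}
The third follows from them, because $r_{ij}(\ab_{ij}-\alpha_{ij})=r_{ij}S_{ij}$ by~\eqref{eq:tele}.

\subsection{Twisted convolution algebras}
We recall the definitions of~\cite[\S\S4--6]{LM}.
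Let $Y=\bigsqcup_{\lambda\in\Lambda}Y_\lambda$, where $Y_\lambda=W/W_\lambda$.
The central unit
\[
e_\lambda=c_\lambda\prod\nolimits_{i<j}\big(-(x_i-x_j)^2c_{ji}\big)
\]
is $W_\lambda$-invariant, so we can define the twist $e\colon Y\to\cR$ by $e(wW_\lambda)=w(e_\lambda)$.
On $Y_\omega=W$ it is the twist in~(A).
The \emph{twisted convolution algebra} $\bS$ consists of the $W$-equivariant functions $Y\times Y\to\cR$, with product
\[
(f*f')(y,y')=\sum\nolimits_{z\in Y}f(y,z)e(z)^{-1}f'(z,y').
\]
The functions supported on $W\times W$ form a subalgebra $\cD$.
We need the following elements, each of which vanishes outside the pairs displayed.
Here $w\in W$, $b\in\cR$, $t\in\cT^{W_\lambda}$, $\nu\vDash\lambda$, and $u$ runs over $W$:
\begin{gather*}
\xi_{w,b}(u,uw)=u(e_\omega b),\qquad t_\lambda(uW_\lambda,uW_\lambda)=u(e_\lambda t),\\
S_{\nu\lambda}(uW_\nu,uW_\lambda)=M_{\lambda\nu}(uW_\lambda,uW_\nu)=u(e_\lambda).
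\end{gather*}
The $S_{\nu\lambda}$ are called \emph{splits} and the $M_{\lambda\nu}$ \emph{merges}.
Put $S_\lambda=S_{\omega\lambda}$ and $M_\lambda=M_{\lambda\omega}$.

\begin{defn}
The \emph{laurel Schur algebra} $\laurel\subseteq\bS$ is generated by all $S_{\nu\lambda}$, $M_{\lambda\nu}$ and $t_\lambda$.
The \emph{coil Schur algebra} $\coil\subseteq\laurel$ is generated by all $S_\lambda$, $M_\lambda$ and $t_\omega$; the unit of $\bS$ is not adjoined.
\end{defn}

\begin{lem}\label{lem:operators}
The algebra $\bS$ acts faithfully on $\bigoplus_{\lambda\in\Lambda}\cR^{W_\lambda}$, and $\cD$ becomes the skew group algebra $\bigoplus_{w\in W}\cR w\subseteq\End_\kk(\cR)$.
In this action $\xi_{w,b}=e_\omega\,b\,w\,e_\omega^{-1}$, the element $t_\lambda$ is left multiplication by $t$ on $\cR^{W_\lambda}$, the split $S_{\nu\lambda}$ is the inclusion $\cR^{W_\lambda}\subseteq\cR^{W_\nu}$, and
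\[
M_{\lambda\nu}\colon\cR^{W_\nu}\to\cR^{W_\lambda},\qquad v\mapsto\sum\nolimits_{w\in W_\lambda/W_\nu}w(c_\lambda c_\nu^{-1}v).
\]
Moreover, $M_{\lambda\nu}M_\nu=M_\lambda$, and $M_\lambda$ is surjective.
\end{lem}

\begin{proof}
Passing from $f$ to the matrix $(f(y,z)e(z)^{-1})$ turns $*$ into matrix multiplication.
Hence $\bS$ acts on equivariant functions $Y\to\cR$, and such a function on $Y_\lambda$ amounts to its value $v\in\cR^{W_\lambda}$ at the base point.
A function $f$ supported on $Y_\lambda\times Y_\mu$ acts by
\[
v\mapsto\sum\nolimits_{w\in W/W_\mu}f(W_\lambda,wW_\mu)\,w(e_\mu^{-1}v),
\]
which gives all the formulas.
The cosets $w\in W/W_\mu$ define distinct embeddings $\kk(x_1,\dots,x_d)^{W_\mu}\to\kk(x_1,\dots,x_d)$.
By Dedekind's lemma these are linearly independent over $\kk(x_1,\dots,x_d)$, hence over $\cR$, and faithfulness follows.
The same lemma provides $q\in\kk(x_1,\dots,x_d)$ with $\sum_{w\in W_\lambda}w(q)=1$.
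Then $M_\lambda(c_\lambda^{-1}qv)=v$ for all $v\in\cR^{W_\lambda}$.
\end{proof}

From now on, elements of $\bS$ are regarded as operators.

\section{The convolution realization}\label{sec:embed}

\subsection{Leading terms}
For $h=\sum_wh_ww\in\cD$, let $\deg h$ be the largest $\ell(w)$ with $h_w\neq0$.
Clearly $\deg(hh')\leq\deg h+\deg h'$.

\begin{thm}\label{thm:embed}
The assignments $b\mapsto\xi_{1,b}$ for $b\in\cT$ and $H_i\mapsto\xi_{1,r_i}+\xi_{s_i,c_i}$ define an injective homomorphism $\bH\to\cD$.
The elements $H_w$ form a basis of $\bH$ as a left $\cT$-module.
\end{thm}

\begin{proof}
We have $\xi_{1,b}=b$ and $e_\omega/s_i(e_\omega)=c_{i+1,i}/c_i$.
By this and~\eqref{eq:rc}, the proposed image of $H_i$ is
\begin{equation}\label{eq:H}
\hH_i=r_i+c_{i+1,i}s_i=(1+s_i)c_i-\alpha_i=\ab_i+c_{i+1,i}(s_i-1).
\end{equation}
The first expression gives $\hH_ib-s_i(b)\hH_i=\rho_i(b)$.
The other two give $(\hH_i-\ab_i)(\hH_i+\alpha_i)=0$, which expands to the quadratic relation because $\hH_i\alpha_i=s_i(\alpha_i)\hH_i$.
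The braid relations are Lemma~\ref{lem:braid}.

The defining relations show that $\sum_w\cT H_w$ is a left ideal of $\bH$, so it is all of $\bH$.
Multiplying along a reduced word, we find that the image of $H_w$ is
\begin{equation}\label{eq:gamma}
\gamma_ww+(\text{terms of degree}<\ell(w)),\qquad\gamma_w=\prod\nolimits_{(i,j)\in N(w)}c_{ji}.
\end{equation}
As $\gamma_w$ is a unit, these images are left linearly independent over $\cR$.
Both claims follow.
\end{proof}

We identify $\bH$ with its image.
It preserves $\cT\subset\cR$, since $H_i(b)=\ab_is_i(b)+\rho_i(b)$.
By~\eqref{eq:gamma}, the degree of $h=\sum_wb_wH_w$ is the largest $\ell(w)$ with $b_w\neq0$, and $h_w=b_w\gamma_w$ whenever $\ell(w)=\deg h$.
Write $h\approx bH_w$ if $\deg(h-bH_w)<\ell(w)$.
Then
\begin{equation}\label{eq:lead}
h\approx bH_u,\quad h'\approx b'H_w,\quad uw\text{ reduced}\quad\Longrightarrow\quad hh'\approx b\,u(b')H_{uw}.
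\end{equation}

\subsection{Symmetrizers}
For $\nu\vDash\lambda$, define
\[
y_\lambda^\nu=\sum\nolimits_{w\in{}^\nu W_\lambda}\alpha_{L_\lambda\setminus(L_\nu\cup N(w))}H_w\ \approx\ H_{w_\nu w_\lambda},
\qquad y_\lambda=y_\lambda^\omega\approx H_{w_\lambda}.
\]

\begin{prop}\label{prop:sym}
\begin{enumerate}[(a)]
\item We have $y_\lambda=y_\nu y_\lambda^\nu$.
\item We have $y_\lambda=\big(\sum_{w\in W_\lambda}w\big)c_\lambda=S_\lambda M_\lambda$.
\item Let $s_i\in W_\lambda$ and $h\in\cD$.
Then $h(H_i-\ab_i)=0$ if and only if $hc_\lambda^{-1}s_i=hc_\lambda^{-1}$.
Furthermore, $y_\lambda H_i=y_\lambda\ab_i$ and $H_iS_\lambda=\ab_iS_\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Each element of $W_\lambda$ is uniquely a product $uw$ with $u\in W_\nu$, $w\in{}^\nu W_\lambda$, and this product is reduced.
Since $u$ preserves $L_\lambda\setminus L_\nu$ and $N(uw)=N(u)\sqcup uN(w)$, equation~\eqref{eq:Hf} gives
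\[
\alpha_{L_\nu\setminus N(u)}H_u\cdot\alpha_{L_\lambda\setminus(L_\nu\cup N(w))}H_w=\alpha_{L_\lambda\setminus N(uw)}H_{uw}.
\]

(b) For $s_i\in W_\lambda$, choose $\nu$ with $W_\nu=\{1,s_i\}$.
Then $y_\nu=H_i+\alpha_i=(1+s_i)c_i$, so $s_iy_\lambda=y_\lambda$ by~(a).
Thus $y_\lambda$ is a left $W_\lambda$-invariant element of $\bigoplus_{w\in W_\lambda}w\cR$, that is, $y_\lambda=(\sum_{w\in W_\lambda}w)\,b$ for some $b\in\cR$.
The coefficient of $w_\lambda$ gives $w_\lambda(b)=\gamma_{w_\lambda}=w_\lambda(c_\lambda)$.

(c) The unit $c_\lambda c_{i+1,i}$ is $s_i$-invariant, so by~\eqref{eq:H}
\[
H_i-\ab_i=c_{i+1,i}(s_i-1)=c_\lambda^{-1}(s_i-1)\,c_\lambda c_{i+1,i}.
\]
The last expression proves the equivalence, which applies to $h=y_\lambda$ by~(b).
The middle one vanishes on $\cR^{W_\lambda}$.
\end{proof}

\section{Permutation modules}\label{sec:hom}

\subsection{Constructing homomorphisms}
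The \emph{permutation module} of $\lambda$ is the right ideal $M^\lambda=y_\lambda\bH$.
By Proposition~\ref{prop:sym}(b), the operators $y_\lambda$ and $M_\lambda$ differ only in their codomains, so we identify $M^\lambda$ with $M_\lambda\bH$.

Suppose that $\phi\colon\cR^{W_\mu}\to\cR^{W_\lambda}$ is an operator with $\phi y_\mu\in M^\lambda$.
Composition with $\phi$ is then an $\bH$-linear map $M^\mu\to M^\lambda$.
This map determines $\phi$, because the image of $y_\mu$ is $\cR^{W_\mu}$, and we denote it by the same letter.
The generators of $\laurel$ are operators of this kind:
\begin{equation}\label{eq:gens}
M_{\lambda\nu}\,y_\nu=y_\lambda,\qquad S_{\nu\lambda}\,y_\lambda=y_\nu y_\lambda^\nu,\qquad t_\lambda\,y_\lambda=y_\lambda t.
\end{equation}

Let $A\in\Theta_{\lambda\mu}$.
For $u\in W_\delta$ put $u'=gug^{-1}\in W_\nu$.
The products $gu=u'g$ are both reduced, and $g(L_\delta\setminus N(u))=L_\nu\setminus N(u')$ by Lemma~\ref{lem:cosets}(a).
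Therefore $H_gy_\delta=y_\nu H_g$ by~\eqref{eq:Hf}, and $H_g$ restricts to an operator $X_A\colon\cR^{W_\delta}\to\cR^{W_\nu}$.
For $P\in\cT^{W_\nu}$, define
\begin{equation}\label{eq:theta}
\theta_{A,P}=M_{\lambda\nu}\,P_\nu\,X_A\,S_{\delta\mu}\colon\ M^\mu\to M^\lambda,\qquad y_\mu\mapsto y_\lambda PH_gy_\mu^\delta.
\end{equation}
By~\eqref{eq:lead} and Lemma~\ref{lem:cosets}(b), we have $\theta_{A,P}(y_\mu)\approx w_\lambda(P)H_{w_A}$.

\subsection{The basis theorem}
For each $\nu\in\Lambda$, fix a $\kk$-basis $\mathbb{B}_\nu$ of $\cT^{W_\nu}$.

\begin{thm}\label{thm:basis}
Suppose that for all $A\in\Theta_{\lambda\mu}$ and $P\in\mathbb{B}_{\nu(A)}$ we are given $\phi_{A,P}\in\Hom_\bH(M^\mu,M^\lambda)$ with
\[
\phi_{A,P}(y_\mu)\approx w_\lambda(P)H_{w_A}.
\]
Then the $\phi_{A,P}$ form a $\kk$-basis of $\Hom_\bH(M^\mu,M^\lambda)$.
In particular, so do the $\theta_{A,P}$.
\end{thm}

\begin{proof}
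Evaluate a nontrivial linear combination of the $\phi_{A,P}$ at $y_\mu$, and choose an occurring $A$ with $\ell(w_A)$ maximal.
The coefficient of $H_{w_A}$ is nonzero, which proves linear independence.

Now let $\phi\colon M^\mu\to M^\lambda$ be a nonzero homomorphism, and $h=\phi(y_\mu)=\sum_wb_wH_w$.
Since $h\in y_\lambda\bH$, we have $uh=h$ for $u\in W_\lambda$.
Since $\phi$ is $\bH$-linear, $h(H_i-\ab_i)=0$ for $s_i\in W_\mu$.
By Proposition~\ref{prop:sym}(c), the element $z=hc_\mu^{-1}=\sum_wz_ww$ is therefore invariant under $W_\lambda$ on the left and $W_\mu$ on the right:
\begin{equation}\label{eq:inv}
z_{uwv}=u(z_w)\qquad(u\in W_\lambda,\ v\in W_\mu).
\end{equation}
In particular, the common support of $h$ and $z$ is a union of double cosets.

Take $w$ with $b_w\neq0$ and $\ell(w)=\deg h$.
It must be longest in its double coset, so $w=w_A$ for some $A$.
By~\eqref{eq:inv}, the coefficient $z_w=b_w\,\gamma_w\,w(c_\mu)^{-1}$ is fixed by the group
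\[
W_\lambda\cap wW_\mu w^{-1}=w_\lambda W_{\nu(A)}w_\lambda.
\]
The same argument applies to $\theta_{A,1}$, for which $b_w=1$.
It shows that the unit $\gamma_w\,w(c_\mu)^{-1}$ is fixed by this group too.
Hence $b_w\in w_\lambda(\cT^{W_{\nu(A)}})$.

We can thus cancel all terms of $h$ of top degree by subtracting from $\phi$ a linear combination of the $\phi_{A,P}$.
Induction on $\deg h$ completes the proof.
\end{proof}

\begin{rmk}
The polynomial in~\eqref{eq:theta} stands to the left of $H_g$, and so has to be $W_\nu$-invariant, as in~\cite[\S6.1]{LM}.
To use $W_\delta$-invariant polynomials, as in~\cite[\S7.4]{LM}, place them to the right.
The map $M_{\lambda\nu}X_AP_\delta S_{\delta\mu}$ sends $y_\mu$ to $y_\lambda H_gPy_\mu^\delta\approx w_\lambda g(P)H_{w_A}$, so Theorem~\ref{thm:basis} applies to these maps as well.
\end{rmk}

\section{Laurel and coil Schur algebras}\label{sec:BLM}

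\subsection{The laurel Schur algebra}
One half of each duality is the following classical fact.

\begin{lem}\label{lem:dcp}
If a right $\bH$-module $C$ has $\bH$ as a direct summand, then $\bH$ acts faithfully on $C$ and is the centralizer of $\End_\bH(C)$.
\end{lem}

\begin{proof}
Faithfulness is clear.
Let $\pi\colon C\to\bH$ be the projection, and let $\psi$ commute with $\End_\bH(C)$.
For $v\in C$, the endomorphism $v'\mapsto v\,\pi(v')$ sends $1$ to $v$.
Hence $\psi(v)=v\,\pi(\psi(1))$.
\end{proof}

Put $\bC=\bigoplus_{\lambda\in\Lambda}M^\lambda$.

\begin{thm}\label{thm:laurel}
We have $\laurel=\End_\bH(\bC)$, and $\bH$ is the centralizer of $\laurel$ on $\bC$.
The maps $\theta_{A,P}$ with $\lambda,\mu\in\Lambda$, $A\in\Theta_{\lambda\mu}$ and $P\in\mathbb{B}_{\nu(A)}$ form a basis of $\laurel$.
\end{thm}

\begin{proof}
By~\eqref{eq:gens}, $\laurel$ is a subalgebra of $\End_\bH(\bC)$.
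To prove equality, we find inside $\laurel$ a family as in Theorem~\ref{thm:basis}.

Consider $\kappa=(\dots,a,b,\dots)$, $\kappa'=(\dots,b,a,\dots)$ and $\eta=(\dots,a+b,\dots)$.
By~\eqref{eq:gens},
\[
S_{\kappa'\eta}M_{\eta\kappa}\,y_\kappa=y_{\kappa'}\,y_\eta^{\kappa'},\qquad y_\eta^{\kappa'}\approx H_u,
\]
where $u=w_{\kappa'}w_\eta$ interchanges the two blocks and preserves the order within each.

Let $A\in\Theta_{\lambda\mu}$.
By Lemma~\ref{lem:cosets}(a), $g$ rearranges the blocks of $\delta$ into those of $\nu$.
Perform this rearrangement by interchanging adjacent blocks, each pair at most once.
This writes $g$ as a reduced product of permutations $u$ as above.
By~\eqref{eq:lead}, the composite $\widetilde X_A\in\laurel$ of the corresponding operators satisfies $\widetilde X_Ay_\delta=y_\nu h$ with $h\approx H_g$.
Hence $M_{\lambda\nu}P_\nu\widetilde X_AS_{\delta\mu}\in\laurel$ sends $y_\mu$ to
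\[
y_\lambda Phy_\mu^\delta\approx w_\lambda(P)H_{w_A},
\]
as required.
The remaining claims follow from Theorem~\ref{thm:basis} and Lemma~\ref{lem:dcp}, since $M^\omega=\bH$.
\end{proof}

\subsection{The coil Schur algebra}
Proposition~\ref{prop:sym}(b) shows that $\cT$ and the products $S_\lambda M_\lambda$ generate exactly $\bH$.
Consequently $\coil=\bigoplus_{\lambda,\mu}M_\lambda\bH S_\mu$.
Set
\[
J_\lambda=M_\lambda(\cT)\subseteq\cT^{W_\lambda},\qquad m_\lambda=M_\lambda(1)\in J_\lambda.
\]
As $M_\lambda$ is $\cT^{W_\lambda}$-linear on both sides, $J_\lambda$ is an ideal of $\cT^{W_\lambda}$.
Proposition~\ref{prop:sym}(c) and~\eqref{eq:Hf} give, by induction on length,
\begin{equation}\label{eq:absorb}
M_\lambda H_w\in M_\lambda F^{\otimes d},\qquad H_wS_\lambda=\ab_{N(w)}S_\lambda\qquad(w\in W_\lambda).
\end{equation}
In particular, $m_\lambda=y_\lambda(1)$ is the element considered in~\cite[\S5.2]{LM}:
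\begin{equation}\label{eq:m}
m_\lambda=\sum\nolimits_{w\in W_\lambda}\alpha_{L_\lambda\setminus N(w)}\,\ab_{N(w)}\in F^{\otimes d}.
\end{equation}

\begin{thm}\label{thm:coil}
The maps $\theta_{A,P}$, with $A$ as in Theorem~\ref{thm:laurel} and $P$ running over a basis of $J_{\nu(A)}$, form a basis of $\coil$.
Hence $\coil$ and $\bH$ are each other's centralizers on $\bC$ if and only if $1\in J_\nu$ for all $\nu\in\Lambda$, and then $\coil=\laurel$.
This happens whenever all $m_\nu$ are invertible.
\end{thm}

\begin{proof}
By~\eqref{eq:lead} and Lemma~\ref{lem:cosets}(b), $\bH$ is spanned by the products $H_ubH_gH_v$, where $A\in\Theta_{\lambda\mu}$, $u\in W_\lambda$, $v\in{}^\delta W_\mu$ and $b\in\cT$.
By~\eqref{eq:absorb} and~\eqref{eq:Hf}, $M_\lambda\bH S_\mu$ is then spanned by the operators $M_\lambda bH_gS_\mu$.
For $p\in\cR^{W_\mu}$ the element $H_g(p)$ is $W_\nu$-invariant, so
\[
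M_\lambda\big(b\,H_g(p)\big)=M_{\lambda\nu}\big(M_\nu(b)\,H_g(p)\big).
\]
In other words, $M_\lambda bH_gS_\mu=\theta_{A,M_\nu(b)}$.
Together with Theorem~\ref{thm:basis}, this gives the basis.

Every $\nu\in\Lambda$ is of the form $\nu(A)$, so $\coil=\laurel$ if and only if $J_\nu=\cT^{W_\nu}$ for all $\nu$.
Now apply Theorem~\ref{thm:laurel}.
Finally, if $m_\nu$ is invertible, then $1=M_\nu(m_\nu^{-1})\in J_\nu$.
\end{proof}

\begin{expl}
For the nil-Hecke algebra we have $B=\kk[x]$, $\alpha=0$, $\beta=1$, so $m_\nu=0$ unless $\nu=\omega$.
However, $M_\nu$ sends $\prod_{(i,j)\in L_\nu}x_i$ to $1$ by the Vandermonde formula, and the coil algebra satisfies Schur duality.
For the degenerate affine Hecke algebra we have $B=\kk[x]$ and $\alpha=\beta=1$.
When $d=2$, the ideal $J_{(2)}$ is generated by $M_{(2)}(1)=2$ and $M_{(2)}(x_1)=x_1+x_2+1$.
So the duality for the coil algebra fails exactly in characteristic $2$.
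\end{expl}

\section{Wreath Schur algebras}\label{sec:DJ}

\subsection{The tensor space}
Let $V_n$ be the free right $B$-module on $v_1,\dots,v_n$.
Then $V_n^{\otimes d}$ is the free right $\cT$-module on the vectors $v_{\ui}$, $\ui\in\{1,\dots,n\}^d$.
Generalizing~\cite{KMS}, Lai and Minets define
\begin{equation}\label{eq:tensor}
(v_{\ui}\,b)H_k=v_{\ui}\,\rho_k(b)+
\begin{cases}
v_{\ui s_k}\,s_k(b)&\text{if }i_k<i_{k+1},\\
v_{\ui}\,\ab_k\,s_k(b)&\text{if }i_k=i_{k+1},\\
(v_{\ui s_k}R_k+v_{\ui}S_k)\,s_k(b)&\text{if }i_k>i_{k+1}.
\end{cases}
\end{equation}
For $\lambda\in\Lambda_{n,d}$, we obtain $y_\lambda$ and $M^\lambda$ by deleting the zero parts of $\lambda$.

\begin{prop}\label{prop:tensor}
The formulas~\eqref{eq:tensor} make $V_n^{\otimes d}$ a right $\bH$-module isomorphic to $\bigoplus_{\lambda\in\Lambda_{n,d}}M^\lambda$.
\end{prop}

\begin{proof}
The tuples $\ui$ are in bijection with the pairs $\lambda\in\Lambda_{n,d}$, $g\in{}^\lambda W$, by the rule $g(k)\in I^\lambda_{i_k}$ for all $k$.
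Define $\Psi\colon V_n^{\otimes d}\to\bigoplus_\lambda M^\lambda$ by $v_{\ui}\,b\mapsto y_\lambda H_gb$.
It is injective, because $y_\lambda H_gb\approx w_\lambda g(b)H_{w_\lambda g}$.

We claim that $\Psi$ carries~\eqref{eq:tensor} to right multiplication by $H_k$.
Since $bH_k=H_ks_k(b)+\rho_k(b)$, we may assume that $b=1$.
\begin{itemize}
\item If $i_k<i_{k+1}$, then $gs_k$ is reduced and corresponds to $\ui s_k$.
So $\Psi(v_{\ui})H_k=\Psi(v_{\ui s_k})$.
\item If $i_k=i_{k+1}$, put $j=g(k)$.
Then $g(k+1)=j+1$, $s_j\in W_\lambda$, and $gs_k=s_jg$ is reduced.
So $y_\lambda H_gH_k=y_\lambda H_jH_g=y_\lambda\ab_jH_g=y_\lambda H_g\ab_k$.
\item If $i_k>i_{k+1}$, apply the first case to $\ui s_k$ and use $H_k^2=H_kS_k+R_k$.
\end{itemize}
The image of $\Psi$ is therefore a submodule containing every $y_\lambda$, and $\Psi$ is bijective.
The relations of $\bH$ hold on $V_n^{\otimes d}$ because they hold on $\bigoplus_\lambda M^\lambda$.
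\end{proof}

\subsection{Schur duality}
The \emph{wreath Schur algebra} is $\SDJ=\End_\bH(V_n^{\otimes d})$.
Let $\Theta_{n,d}$ be the union of the sets $\Theta_{\lambda\mu}$ over $\lambda,\mu\in\Lambda_{n,d}$.

\begin{thm}\label{thm:wreath}
For every $n$, the maps $\theta_{A,P}$ with $A\in\Theta_{n,d}$ and $P\in\mathbb{B}_{\nu(A)}$ form a basis of $\SDJ$.
If $n\geq d$, then $\bH$ is the centralizer of $\SDJ$ on $V_n^{\otimes d}$, and $\SDJ$ is Morita equivalent to $\laurel$.
\end{thm}

\begin{proof}
The basis comes from Theorem~\ref{thm:basis} and Proposition~\ref{prop:tensor}.
Let $n\geq d$.
Padding compositions with zeros exhibits $\bC$, and hence $\bH$, as a direct summand of $V_n^{\otimes d}$, so Lemma~\ref{lem:dcp} applies.
If $\epsilon\in\SDJ$ is the projection onto $\bC$, then $\epsilon\,\SDJ\epsilon=\laurel$ by Theorem~\ref{thm:laurel}.
Each summand $M^\lambda$ of $V_n^{\otimes d}$ is isomorphic to a summand of $\bC$, so $\SDJ\epsilon\,\SDJ=\SDJ$.
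A ring is Morita equivalent to its truncation by an idempotent which generates it as a two-sided ideal, and this finishes the proof.
\end{proof}

\appendix
\section{The braid relation}\label{app}

\begin{lem}\label{lem:braid}
The operators $\hH_i$ of~\eqref{eq:H} satisfy the braid relations.
\end{lem}

\begin{proof}
Distant operators clearly commute.
For the cubic relation, we label the three slots involved by $1,2,3$.
The elements $\tau_i=\hH_i-r_i=c_{i+1,i}s_i$ satisfy $\tau_ib=s_i(b)\tau_i$ and $\tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2$, and $\tau_i^2=R_i+r_{i,i+1}r_{i+1,i}$ by~\eqref{eq:rc}.
Expanding,
\begin{align*}
\hH_1\hH_2\hH_1&=Q+(r_{12}r_{23}+r_{13}r_{21})\hH_1+r_{12}r_{13}\tau_2+r_{13}R_{12},\\
\hH_2\hH_1\hH_2&=Q+(r_{12}r_{23}+r_{13}r_{32})\hH_2+r_{23}r_{13}\tau_1+r_{13}R_{23},
\end{align*}
where $Q=\tau_1\tau_2\tau_1+r_{23}\tau_1\tau_2+r_{12}\tau_2\tau_1$.
The difference is $D\hH_1-D'\hH_2+r_{13}(R_{12}-R_{23})$, with
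\[
D=r_{12}r_{23}+r_{13}r_{21}-r_{13}r_{23},\qquad D'=r_{12}r_{23}+r_{13}r_{32}-r_{12}r_{13}.
\]
By~\eqref{eq:tele}, we have $r_{13}Z_{12}=r_{13}Z_{23}$ for every $\sigma$-invariant $Z\in F\otimes F$.
So the term with $R$ vanishes, and $D-D'=r_{13}(S_{12}-S_{23})=0$.
It remains to show that $D=0$.

Consider a product $\Delta^{ab}_{ij}\Delta^{a'b'}_{kl}$, where $\{i,j\}\neq\{k,l\}$ are subsets of $\{1,2,3\}$.
By~\eqref{eq:tele}, it does not change when either subset is replaced by the third two-element subset.
Thus it is independent of the ordered pair of subsets.
In the products occurring in $D$, we may therefore treat the $\Delta^{ab}$ as commuting variables $z^{ab}$, subject to $\det(z^{ab})=0$ by~\eqref{eq:det}.
Put $q(u,v)=\sum_{a,b} z^{ab}u^av^b$.
Since $q$ is affine in $v$,
\[
q(x_1,x_2)(x_1-x_3)-q(x_1,x_3)(x_1-x_2)=q(x_1,x_1)(x_2-x_3).
\]
Hence $(x_1-x_2)(x_1-x_3)D$ is represented by
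\[
q(x_1,x_1)q(x_2,x_3)-q(x_1,x_3)q(x_2,x_1)=(x_2-x_1)(x_3-x_1)\det(z^{ab})=0.\qedhere
\]
\end{proof}

\end{document}
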